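\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\T}{\mathcal T}

\title[Curvature type equations with $C^1$ coefficients]{Curvature type equations with $C^1$ coefficients and no symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guan and Zhang solved a class of curvature equations on the sphere for $C^{1,1}$ coefficients that are invariant under a group without fixed points. We prove that, for $C^1$ coefficients with no symmetry, the equation is solvable after a linear function is subtracted from one coefficient. In the invariant case no correction is needed. The result is sharp: the linear function cannot be omitted, and existence fails for Lipschitz coefficients. We also give counterexamples to uniqueness, and to an expected improvement of the exponents in the degenerate case.
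\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq}
\sigma_k(W_u)+\alpha(x)\,\sigma_{k-1}(W_u)=\sum_{\ell\in J}\alpha_\ell(x)\,\sigma_\ell(W_u),\qquad x\in\Sn .
\end{equation}
Here $2\le k\le n$, $W_u=(u_{ij}+u\delta_{ij})$, and $\sigma_m$ is the $m$-th elementary symmetric function of the eigenvalues, with $\sigma_0=1$. The set $J\subset\{0,\dots,k-2\}$ is nonempty, the $\alpha_\ell$ are positive, and $\alpha$ may have any sign. We call $u\in C^2(\Sn)$ \emph{admissible} if $W_u$ takes values in the convex cone
\[
\Gamma=\Gamma_{k-1}=\{\sigma_1>0,\dots,\sigma_{k-1}>0\}.
\]

If $u$ is the support function of a convex body, the eigenvalues of $W_u$ are its principal radii. Thus \eqref{eq} contains the Christoffel--Minkowski equation, and also the problem of prescribing a Weingarten curvature as a function of the normal. B.~Guan and P.~Guan \cite{GG} solved the latter for $C^{1,1}$ data invariant under a group of isometries without fixed points; see \cite{GMZ} for more general quotients. Sheng, Trudinger and Wang \cite{STW} treated non-symmetric data by multiplying it by the exponential of a linear function. Combinations of several $\sigma_\ell$ go back to Krylov \cite{Kr}.

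Equation \eqref{eq}, with $J=\{0,\dots,k-2\}$ and no sign condition on $\alpha$, was introduced by Guan and Zhang \cite{GZ}. Their main theorem gives an admissible solution when the coefficients are $C^{1,1}$ and invariant under a group without fixed points. They note that the symmetry stands in for unknown obstructions.

We show that $n+1$ parameters absorb all the obstructions, and that $C^1$ coefficients suffice. For $v\in\mathbb R^{n+1}$, consider
\begin{equation}\label{eqv}
\sigma_k(W_u)+\big(\alpha(x)-\langle v,x\rangle\big)\sigma_{k-1}(W_u)=\sum_{\ell\in J}\alpha_\ell(x)\,\sigma_\ell(W_u).
\end{equation}

\begin{theorem}\label{main}
Let $\alpha,\alpha_\ell\in C^1(\Sn)$, with $\alpha_\ell>0$ for $\ell\in J$. Assume that
\begin{equation}\label{hyp}
k-2\in J\qquad\text{or}\qquad\alpha\equiv0 .
\end{equation}
Then there are $v\in\mathbb R^{n+1}$ and an admissible solution $u$ of \eqref{eqv} such that
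\[
|v|+\|u\|_{C^{2,\gamma}(\Sn)}\le C\qquad\text{for each }0<\gamma<1 .
\]
The constant depends only on $n$, $\gamma$, $\min\alpha_\ell$, the $C^1$ norms of the coefficients and the moduli of continuity of their gradients.

If the coefficients are invariant under a group $\mathcal G\subset O(n+1)$, then $u$ and $v$ can be chosen $\mathcal G$-invariant. In particular, if $\mathcal G$ has no fixed point on $\Sn$, then $v=0$ and $u$ solves \eqref{eq}.
\end{theorem}

Condition \eqref{hyp} is automatic in the setting of \cite{GZ}, so together with the Schauder estimates this contains \cite[Theorem 1.1]{GZ}. In the invariant case the positivity can be relaxed as well, and the existence theorem of \cite{GG} extends to $C^1$ data.

\begin{corollary}\label{cor}
Let $\mathcal G\subset O(n+1)$ have no fixed point on $\Sn$, and let $0<\gamma<1$.
\begin{enumerate}
\item[(a)] Let $J=\{0,\dots,k-2\}$, and let $\alpha$ and $\alpha_\ell\ge0$ be invariant $C^1$ functions. Suppose that at each point $\alpha_{k-2}>0$ or $\alpha<0$. Then \eqref{eq} has an invariant admissible solution in $C^{2,\gamma}$.
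\item[(b)] Let $1\le m\le n-1$, and let $\psi>0$ be an invariant $C^1$ function. Then there is a closed strictly convex $C^{2,\gamma}$ hypersurface in $\mathbb R^{n+1}$ whose principal curvatures $\kappa$ and outer normal $\nu$ satisfy $\sigma_m(\kappa)=\psi(\nu)$.
\end{enumerate}
\end{corollary}

One might hope to lower the regularity further, as is possible for the Monge--Amp\`ere equation, or to drop the linear term. One might also hope that $(u,v)$ is unique, so that solvability of \eqref{eq} would be decided by the vanishing of a single vector. All of this fails.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(i)] For any positive constants $\alpha_\ell$ there is a Lipschitz function $\alpha$, depending only on $|x_{n+1}|$, such that \eqref{eqv} has no admissible solution for any $v$. If $1\le m\in J$, there is also such an example with $\alpha\equiv0$, in which $\alpha_m>0$ is Lipschitz and the other coefficients are constant.
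\item[(ii)] If the $\alpha_\ell$ are constant and $\alpha=\langle b,x\rangle$, then \eqref{eqv} has an admissible solution only for $v=b$.
\item[(iii)] Let $k\ge3$ and $J=\{0,\dots,k-2\}$. There are smooth even coefficients for which \eqref{eq} is solved by two strictly convex bodies that are not translates. There are also smooth coefficients for which \eqref{eqv} has strictly convex solutions for two different vectors $v$.
\end{enumerate}
\end{theorem}

In the degenerate case $\alpha_\ell=g_\ell^{p_\ell}$ with $g_\ell\ge0$, Guan and Zhang \cite[\S3.3]{GZ} bound $W_u$ in terms of $\|\alpha\|_{C^{1,1}}$ and $\|g_\ell\|_{C^{1,1}}$, provided $p_0\ge k-1$ and $p_\ell\ge k-\ell$ for $\ell\ge1$. They ask whether $p_\ell\ge k-\ell-1$ is enough, and expect that it is. The exponent $k-1$ for $\ell=0$ is known to be optimal; see \cite{Wa,DPZ} and the recent paper \cite{Ly}. We show that their other exponents are optimal too.

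\begin{theorem}\label{deg}
Let $1\le\ell\le k-2$ and $0<p<k-\ell$. There are smooth positive functions $g_i$, bounded in $C^2(\Sn)$, and smooth strictly convex solutions of $\sigma_k(W_{u_i})=g_i^p\,\sigma_\ell(W_{u_i})$ such that $\max|W_{u_i}|\to\infty$.
\end{theorem}

The $C^2$ estimates of \cite{GG,GZ} apply the maximum principle to $H=\sigma_1(W_u)$, which costs two derivatives of the coefficients. We start from the same differential inequality, but integrate it against $\sigma_{k-1}H^p$. A quantitative form of the concavity of the operator allows one derivative to be moved off the coefficients. The resulting error has exactly the order of the good term produced by the curvature of $\Sn$. It can be absorbed because a $C^1$ function is the sum of a smooth function and one with small gradient.

Integral estimates and Moser iteration were used for Hessian equations by Urbas \cite{Ur}, and for the complex Monge--Amp\`ere equation with rough data by Chen and He \cite{CH}. For interior estimates with rough data for $\sigma_2$ and $\sigma_2/\sigma_1$, see \cite{CJZ,CZZ,JL}. For the constant equation $\sigma_k/\sigma_\ell=1$ with $k-\ell\le2$, see \cite{QY}. Interior estimates take lower order bounds for the solution as given, whereas here no such bound is available in advance.

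Section 2 contains the algebraic inequalities. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 3, and Theorems \ref{sharp} and \ref{deg} in Section 4. Section 5 records what is left open.

\section{Quantitative ellipticity and concavity}

For $W\in\Gamma$ we write
\[
N=k-1,\quad \sigma=\sigma_{k-1},\quad H=\sigma_1,\quad q=\frac{\sigma_k}{\sigma},\quad F_\ell=\frac{\sigma_\ell}{\sigma},\quad \rho=F_{k-2}.
\]
Upper indices denote derivatives with respect to $W_{ij}$. In this section the positive constants $c,C$ depend only on $n$, and $a\simeq b$ means $cb\le a\le Cb$.

The function $q$ is concave on $\Gamma$ and $(q^{ij})\ge0$; see \cite{HS} and \cite[Proposition 2.2]{GZ}. We have $\sum q^{ii}=(n-k+1)-(n-k+2)q\rho$, and Newton's inequality gives $q\rho\le\frac{(k-1)(n-k+1)}{k(n-k+2)}$. Hence
\begin{equation}\label{q}
q\rho\le1,\qquad \sum_i q^{ii}\simeq1+|q|\rho .
\end{equation}
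We will also use the identity
\begin{equation}\label{shift}
\sigma_m(Y+sI)=\sum_{j=0}^m\binom{n-j}{m-j}s^{m-j}\sigma_j(Y).
\end{equation}

\begin{lemma}\label{alg}
Let $W\in\Gamma$, $0\le\ell\le k-2$, $F=F_\ell$ and $d=N-\ell$. For every symmetric matrix $X$, every unit vector $e$ and every $0\le m\le N$,
\begin{enumerate}
\item[(a)] $(DF[X])^2\le CF\,D^2F[X,X]$;
\item[(b)] $D^2F[X,X]\ge c\,\dfrac{F}{\rho H}\,\big(D\log\sigma_m[X]\big)^2$;
\item[(c)] $-DF[e\otimes e]\ge c\,\dfrac F\rho\,\big(D\log\sigma_m[e\otimes e]\big)^2$;
\item[(d)] $-DF[I]\simeq\rho F$;
\item[(e)] $c\rho H^{1-d}\le F\le C\rho^d$ and $cF^{-N/d}\le\sigma\le CH^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the theorem of Helton--Vinnikov \cite{HV} and Lewis--Parrilo--Ramana \cite{LPR}. It states that if $P(s,a,b)$ is a real homogeneous polynomial of degree $N$, with $P(1,0,0)=1$ and with $P(\cdot,a,b)$ real-rooted for all real $a,b$, then $P=\det(sI+aA+bB)$ for some real symmetric $N\times N$ matrices $A,B$.

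This applies to $P=\binom nN^{-1}\sigma(sI+aW+bX)$, which is a multiple of an $s$-derivative of $\det(sI+aW+bX)$. Comparing powers of $s$ by \eqref{shift}, we get
\[
\sigma_m(aW+bX)=c_m\,\sigma_m(aA+bB),\qquad c_m=\tbinom nm\big/\tbinom Nm,\quad 0\le m\le N .
\]
It follows that $A>0$ and $\operatorname{tr}A\le H$. If $X=I$, then $B=I$. If $X=e\otimes e$, then $B\ge0$ and $\operatorname{tr}B\le1$.

We may assume that $A^{-1}=\operatorname{diag}(y_1,\dots,y_N)$ with $y_1\ge\dots\ge y_N\ge1/H$. Then
\[
F\simeq y_1\cdots y_d,\qquad\rho\simeq y_1,\qquad\sigma\simeq(y_1\cdots y_N)^{-1},
\]
which gives (e).

Put $\xi=A^{-1/2}BA^{-1/2}$. For $E\subset\{1,\dots,N\}$, let $y_E=\prod_{a\in E}y_a$, and let $\xi_{E^c}$ be the principal submatrix indexed by the complement of $E$. Writing $\sigma_\ell$ as a sum of principal minors,
\[
F(W+tX)=\frac{c_\ell}{c_N}\sum_{|E|=d}y_E\,\frac{\det(I+t\xi_{E^c})}{\det(I+t\xi)} .
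\]
At $t=0$, the logarithm of the last quotient has first derivative $-\sum_{a\in E}\xi_{aa}$ and second derivative $|\xi|^2-|\xi_{E^c}|^2\ge\sum_{a\in E}\xi_{aa}^2$. Setting $w_a=\frac{c_\ell}{c_N}\sum_{E\ni a,\,|E|=d}y_E$, we obtain
\[
DF[X]=-\sum_a w_a\xi_{aa},\qquad D^2F[X,X]\ge\sum_a w_a\xi_{aa}^2 .
\]
The weights satisfy
\[
\sum_aw_a=dF,\qquad w_a\ge c\,y_a\,y_2\cdots y_d\ge c\,\frac F\rho\,y_a .
\]
Now (a) is the Cauchy--Schwarz inequality. For (d), note that $\xi_{aa}=y_a$ when $X=I$.

The same expansion in minors gives $D\log\sigma_m[X]=\sum\theta_a\xi_{aa}$ with $0\le\theta_a\le1$. Since $y_a\ge1/H$, this proves (b). Finally, for $X=e\otimes e$ we have $\xi_{aa}=y_aB_{aa}\ge0$, and therefore
\[
\big(D\log\sigma_m[X]\big)^2\le\Big(\sum y_aB_{aa}\Big)^2\le\sum y_a^2B_{aa}\le C\,\frac\rho F\sum w_a\xi_{aa}.
\]
This is (c).
\end{proof}

Following \cite{GZ}, we write \eqref{eqv} as
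\begin{equation}\label{G}
G(x,W_u)+\alpha=\langle v,x\rangle,\qquad G=q-\sum_{\ell\in J}\alpha_\ell F_\ell .
\end{equation}
By (b) and (c) with $m=1$, the operator $G$ is concave on $\Gamma$ and $(G^{ij})>0$.

\section{Existence of admissible solutions}

Linear functions $l$ satisfy $W_l=0$. Let $\Pi$ be the $L^2$ projection onto them. We call $u$ \emph{normalized} if $\Pi u=0$. Integrals are taken over $\Sn$ unless otherwise indicated.

\subsection{The a priori estimates}

Fix $\Lambda$ such that
\begin{equation}\label{Lam}
\|\alpha\|_{C^1}\le\Lambda,\qquad\|\alpha_\ell\|_{C^1}\le\Lambda,\qquad\alpha_\ell\ge1/\Lambda\quad(\ell\in J).
\end{equation}
We say that the coefficients are \emph{$(\epsilon,K)$-split} if each of them is a sum $\bar f+\beta$ with $\bar f\in C^2$, $|\Delta\bar f|\le K$ and $|\nabla\beta|\le\epsilon$.

\begin{proposition}\label{apriori}
There is $\epsilon_0=\epsilon_0(n,\Lambda)>0$ with the following property. Suppose that the coefficients are smooth, satisfy \eqref{hyp} and \eqref{Lam}, and are $(\epsilon_0,K)$-split. Then every smooth normalized admissible solution of \eqref{eqv} satisfies
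\[
|v|+\|u\|_{C^{2,\gamma}}\le C(n,\Lambda,K,\gamma).
\]
Moreover, $W_u$ lies in a compact subset of $\Gamma$ depending only on $n,\Lambda,K$.
\end{proposition}

Throughout the proof $W=W_u$, and
\[
L=\langle v,x\rangle,\qquad V=1+|v|,\qquad S=\sum_{\ell\in J}F_\ell,\qquad\T=\sum_iG^{ii}.
\]
Since $W$ is a Codazzi tensor, we have the standard identities
\begin{equation}\label{cod}
\nabla_i\sigma_m^{ij}=0,\qquad H_{ij}=\Delta W_{ij}-nW_{ij}+H\delta_{ij}.
\end{equation}

\subsubsection{An integral inequality}

\begin{lemma}\label{int}
Assume \eqref{hyp} and \eqref{Lam}, and let the coefficients be smooth and $(\epsilon,K)$-split. There is $C_1=C_1(n,\Lambda)$ such that, for all $p\ge1$,
\begin{multline}\label{key}
\frac p2\int\sigma H^{p-1}G^{ij}H_iH_j+\Big(1-\frac{C_1}p-C_1p^2\epsilon^2\Big)\int\sigma H^{p+1}\T\\
\le C_1(1+K)V\int\sigma H^p .
\end{multline}
\end{lemma}

\begin{proof}
In this proof, constants depend only on $n$ and $\Lambda$. If $\alpha\equiv0$, put $J'=J$. Otherwise put $J'=J\cup\{k-1\}$ and $\alpha_{k-1}=-\alpha$. Since $F_{k-1}=1$, the equation reads
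\begin{equation}\label{E}
q-\sum_{\ell\in J'}\alpha_\ell F_\ell=L .
\end{equation}

\emph{Step 1: pointwise bounds.} By \eqref{q} and Lemma \ref{alg}(d),
\begin{equation}\label{T}
\T\simeq1+|q|\rho+S\rho .
\end{equation}
The equation gives $cS\le q+\alpha-L\le\rho^{-1}+C-L$. Where $\rho\le1$, we have $S\le C$ by Lemma \ref{alg}(e). Hence
\begin{equation}\label{S}
S+|q|\le CV\ \text{ on }\Sn,\qquad S\le C\ \text{ on }\{L\ge0\}.
\end{equation}

We claim that
\begin{equation}\label{dom}
F_\ell^2\rho\le CS\T\quad(\ell\in J'),\qquad|L|\rho\le C\T .
\end{equation}
For $\ell\in J$, the first inequality follows from $F_\ell\le S$ and \eqref{T}. If $\alpha\not\equiv0$, then \eqref{hyp} gives $\rho\le S$. This proves the first inequality for $\ell=k-1$, and also shows that $\rho\le1+S\rho\le C\T$. The second inequality now follows from $|L|\le|q|+CS+|\alpha|$.

Define
\[
Q=\sum_{\ell\in J}\alpha_\ell\sum_aD^2F_\ell[\nabla_aW,\nabla_aW]\ge0 .
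\]
By Lemma \ref{alg}(b), $|\nabla\log\sigma_m|^2\le C\rho HQ/S$ for $m\le k-1$. In a frame in which $W$ is diagonal, Lemma \ref{alg}(c) gives
\begin{equation}\label{Gii}
G^{ii}\ge c\,\frac S\rho\Big(\frac{\sigma_m^{ii}}{\sigma_m}\Big)^2,\qquad m\le k-1 .
\end{equation}
Combining these with \eqref{dom}, we find for $\ell\in J'$ and $m\le k-1$
\begin{equation}\label{two}
F_\ell\,|\nabla\log\sigma_m|\le C(H\T Q)^{1/2},\qquad
\big|\sigma_\ell^{ij}H_j\big|\le C\sigma\big(\T\,G^{ij}H_iH_j\big)^{1/2}.
\end{equation}

\emph{Step 2: the differential inequality.} Apply $\Delta$ to \eqref{E} and use the concavity of $q$:
\[
G^{ij}\Delta W_{ij}\ge Q+2\sum_{\ell\in J}\nabla\alpha_\ell\cdot\nabla F_\ell+\sum_{\ell\in J'}F_\ell\Delta\alpha_\ell-nL .
\]
By Lemma \ref{alg}(a), the second term on the right has absolute value at most $C(SQ)^{1/2}\le Q/2+CS$. By homogeneity and \eqref{S},
\[
G^{ij}W_{ij}=q+\sum_{\ell\in J}(k-1-\ell)\alpha_\ell F_\ell\le CV .
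\]
Thus \eqref{cod} yields
\begin{equation}\label{boch}
G^{ij}H_{ij}\ge\tfrac12Q+H\T-CV+\sum_{\ell\in J'}F_\ell\,\Delta\alpha_\ell .
\end{equation}

\emph{Step 3: integration.} We multiply \eqref{boch} by $\sigma H^p$ and integrate. By \eqref{E},
\[
\sigma G^{ij}=\sigma_k^{ij}-\sum_{\ell\in J'}\alpha_\ell\sigma_\ell^{ij}-L\sigma^{ij}.
\]
Hence the left side becomes
\[
-p\int\sigma H^{p-1}G^{ij}H_iH_j+\sum_{\ell\in J'}\int H^p\sigma_\ell^{ij}(\alpha_\ell)_iH_j+\int H^p\sigma^{ij}L_iH_j .
\]
By \eqref{two}, the middle sum is at most
\[
\frac p2\int\sigma H^{p-1}G^{ij}H_iH_j+\frac Cp\int\sigma H^{p+1}\T .
\]
In the last term we integrate by parts once more. Using $L_{ij}=-L\delta_{ij}$ and \eqref{dom},
\[
\int H^p\sigma^{ij}L_iH_j=\frac{n-k+2}{p+1}\int\sigma H^{p+1}L\rho\le\frac Cp\int\sigma H^{p+1}\T .
\]

On the right side, write $\alpha_\ell=\bar\alpha_\ell+\beta_\ell$. By \eqref{S}, the functions $\bar\alpha_\ell$ contribute at least $-CKV\int\sigma H^p$. For the $\beta_\ell$ we integrate by parts and apply \eqref{two} with $m=1$ and $m=\ell$:
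\begin{align*}
\sum_{\ell\in J'}\Big|\int H^p\sigma_\ell\,\Delta\beta_\ell\Big|
&\le\epsilon\sum_{\ell\in J'}\int\sigma H^pF_\ell\big(p|\nabla\log H|+|\nabla\log\sigma_\ell|\big)\\
&\le Cp\epsilon\int\sigma H^p(H\T Q)^{1/2}\\
&\le\frac12\int\sigma H^pQ+Cp^2\epsilon^2\int\sigma H^{p+1}\T .
\end{align*}
The terms in $Q$ cancel, and \eqref{key} follows.
\end{proof}

We now fix
\[
p_0=\max\{4C_1,6kn\},\qquad\epsilon_0=(4C_1p_0^2)^{-1/2}.
\]
From here on constants may also depend on $K$. Since $\T\ge c$, Lemma \ref{int} gives
\[
\int\sigma H^{p_0+1}\le C_2V\int\sigma H^{p_0}.
\]
On the right, the part where $H\ge2C_2V$ is absorbed by the left side. On the remaining part $\sigma\le CV^{k-1}$. Therefore
\begin{equation}\label{Lp}
\int\sigma H^{p_0+1}\le CV^{p_0+k},\qquad\int\sigma\le CV^{k-1}.
\end{equation}
The second bound follows from the first by splitting the integral at $H=V$.

\subsubsection{Estimate of $v$}

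For every $m$ we have $\int L\sigma_m=0$. This is clear for $m=0$, and for $m\ge1$ it follows from
\[
m\int L\sigma_m=\int L\sigma_m^{ij}W_{ij}=\int u\,\sigma_m^{ij}(W_L)_{ij}=0 .
\]
Multiplying \eqref{eqv} by $L$ and integrating, we get
\[
\int L^2\sigma=\int L\Big(\alpha\sigma-\sum_{\ell\in J}\alpha_\ell\sigma_\ell\Big).
\]
For $\ell\in J$, the second bound in \eqref{S} gives
\[
\int|L|\sigma_\ell=2\int_{\{L>0\}}L\sigma_\ell\le C|v|\int\sigma .
\]
By \eqref{Lp}, it follows that $\int L^2\sigma\le C|v|V^{k-1}$.

Suppose that $|v|\ge4\Lambda$. On the cap $\{L\ge|v|/2\}$ we have $q\ge L-\alpha\ge|v|/4$. By \eqref{q} and Lemma \ref{alg}(e) with $d=1$,
\[
\sigma\ge c\rho^{1-k}\ge c|v|^{k-1}
\]
on this cap. So $c|v|^{k+1}\le C|v|V^{k-1}$, and we conclude that $|v|\le C$.

\subsubsection{$C^2$ estimate}

We now have $S+|q|\le C$. Lemma \ref{alg}(e), applied to any $\ell\in J$, gives
\[
c\le\sigma\le CH^{k-1},\qquad H\ge c,\qquad S/\rho\ge cH^{2-k},\qquad\rho\le CH^{k-2}.
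\]
By \eqref{T}, and by \eqref{Gii} with $m=1$, it follows that
\[
\T\le CH^{k-2},\qquad(G^{ij})\ge cH^{-k}I .
\]
The coefficients are also trivially $(\Lambda,0)$-split. With this splitting, \eqref{key} gives for all $p\ge1$
\[
\int H^{p-1-k}|\nabla H|^2\le Cp\int H^{p+2k-2}.
\]
Put $s=p+1-k$, $M=\max H$ and $\chi=n/(n-1)$. For $s\ge2$, the Sobolev inequality yields
\[
\|H\|_{L^{\chi s}}^s\le C\int\big(|\nabla H^{s/2}|^2+H^s\big)\le Cs^3M^{3k}\|H\|_{L^s}^s .
\]
We iterate this with $s=6kn\chi^i$, $i\ge0$. Since $\sum\chi^{-i}=n$, we arrive at
\[
M\le CM^{1/2}\|H\|_{L^{6kn}}.
\]
The last norm is bounded by \eqref{Lp}, because $\sigma\ge c$. Hence $H\le C$.

Next, $|W|^2=H^2-2\sigma_2$, where $\sigma_2>0$ if $k\ge3$ and $\sigma_2=qH$ if $k=2$. So $|W|\le C$. Together with $\sigma\ge c$ and Maclaurin's inequalities, this confines $W$ to a compact convex subset of $\Gamma$. Since $\Delta u+nu=H$ and $\Pi u=0$, linear theory bounds $\|u\|_{C^1}$. Thus $\|u\|_{C^2}\le C$.

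On this compact set, $G(x,\cdot)$ agrees with the infimum of its tangent planes at points of the set. That infimum is concave, uniformly elliptic and Lipschitz in $x$. The Evans--Krylov theorem and Caffarelli's perturbation theorem \cite[Theorems 6.6 and 8.1]{CC} therefore bound $u$ in $C^{2,\gamma_0}$ for some $\gamma_0>0$.

Differentiating \eqref{G} along Killing fields, we obtain linear equations with H\"older coefficients and bounded right side. So $u$ is bounded in $W^{3,r}$ for all $r<\infty$, and hence in $C^{2,\gamma}$ for all $\gamma<1$. This proves Proposition \ref{apriori}. \qed

\subsection{Existence by a degree argument}

The following version of Alexandrov's reflection argument will also be needed in Section 4.

\begin{lemma}\label{refl}
Let the coefficients be continuous and invariant under the reflection $R$ in a hyperplane $e^\perp$. If $u$ is a normalized admissible solution of \eqref{eqv}, then $\langle v,e\rangle=0$ and $u\circ R=u$.
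\end{lemma}

\begin{proof}
Choose the unit vector $e$ so that $\langle v,e\rangle\ge0$. Put $l=\langle e,x\rangle$ and $w=u-u\circ R$. Subtracting the equations \eqref{G} for $u$ and $u\circ R$, and using the convexity of $\Gamma$, we get
\[
a^{ij}(w_{ij}+w\delta_{ij})=2\langle v,e\rangle\,l
\]
with $(a^{ij})$ continuous and positive definite.

Since $w$ is $C^1$ and vanishes on $\{l=0\}$, the number $\theta=\sup_{\{l>0\}}w/l$ is finite. On $\{l>0\}$ the function $z=\theta l-w$ is nonnegative, and $a^{ij}z_{ij}\le0$. If $z\not\equiv0$ there, the strong maximum principle and Hopf's lemma give $z\ge\delta l$ for some $\delta>0$. This contradicts the choice of $\theta$.

Hence $w=\theta l$ on the hemisphere, and by oddness on $\Sn$. The equation for $w$ gives $\langle v,e\rangle=0$, and $\Pi w=0$ gives $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\mathcal G$ may be trivial. Let $b=\binom nk/\sum_{\ell\in J}\binom n\ell$, and choose $\Lambda$ so that \eqref{Lam} holds and $1/\Lambda\le b\le\Lambda$. Mollification shows that the coefficients are $(\epsilon_0,K)$-split, with $K$ depending only on the quantities listed in the theorem.

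Assume first that the coefficients are smooth. For $\tau\in[0,1]$, let $G_\tau$ be the operator $G$ with coefficients $\tau\alpha_\ell+(1-\tau)b$. Let $\mathcal U$ be the open set of admissible functions in the space of $\mathcal G$-invariant $C^{2,1/2}$ functions. Define
\[
\Phi_\tau(u)=G_\tau(x,W_u)+\tau\alpha-\Pi u .
\]
This is a smooth map from $[0,1]\times\mathcal U$ to the invariant $C^{0,1/2}$ functions. Its derivative in $u$ is a compact perturbation of $G_\tau^{ij}\nabla_{ij}-1$, which is invertible and commutes with $\mathcal G$. So $\Phi_\tau$ is Fredholm of index zero.

Suppose that $\Phi_\tau(u)=0$, and write $\Pi u=\langle v,x\rangle$. Then $v$ is fixed by $\mathcal G$, and $u-\Pi u$ is a smooth normalized solution of \eqref{eqv} for the deformed coefficients. Proposition \ref{apriori} applies uniformly in $\tau$. Hence the zero set of $\Phi$ is compact in $[0,1]\times\mathcal U$.

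At $\tau=0$ the coefficients are constant. By Lemma \ref{refl}, any zero $u$ has $v=0$ and is a positive constant. The function $a\mapsto G_0(aI)$ is strictly increasing and vanishes at $a=1$, so $u=1$. The derivative of $\Phi_0$ at this point is $\lambda(\Delta+n)-\Pi$ for some $\lambda>0$, which is invertible.

Fredholm maps are locally proper, so $\Phi$ is proper on a closed neighborhood of its zero set. Suppose that $\Phi_1$ had no zero. By the Sard--Smale theorem \cite{Sm}, we can choose a regular value of $\Phi$ close to $0$. Its preimage in that neighborhood would be a compact one-dimensional manifold with exactly one boundary point, which is impossible. So $\Phi_1$ has a zero.

For $C^1$ coefficients, replace each coefficient $f$ by
\[
\int_{SO(n+1)}\phi_i(R)f(Rx)\,dR,
\]
where $\phi_i\ge0$ is a smooth approximate identity depending only on $|R-I|$. This preserves \eqref{hyp}, \eqref{Lam}, the splitting and the $\mathcal G$-invariance. By Proposition \ref{apriori}, a subsequence of the corresponding pairs $(u_i,v_i)$ converges in $C^2\times\mathbb R^{n+1}$. The limit is an admissible invariant solution with the stated bounds.
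\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) We shift the Hessian, as in \cite[Example 2.1]{GZ} and \cite{QY}. Put $u=\tilde u+\delta$ with $\delta>0$. By \eqref{shift}, equation \eqref{eq} becomes an equation of the same form for $\tilde u$, whose coefficients satisfy, for $0\le j\le k-2$,
\[
\tilde\alpha_j\ge\delta^{k-2-j}\Big[\tbinom{n-j}{k-2-j}\alpha_{k-2}-\tbinom{n-j}{k-1-j}\,\delta\alpha-\tbinom{n-j}{k-j}\delta^2\Big].
\]
The function $\max\{\alpha_{k-2},-\alpha\}$ has a positive minimum, so all the $\tilde\alpha_j$ are positive when $\delta$ is small. Theorem \ref{main} gives $\tilde u$, and $u$ is admissible because $\Gamma+\delta I\subset\Gamma$.

(b) We solve $\sigma_n(W_u)=\psi^{-1}\sigma_{n-m}(W_u)$, using Theorem \ref{main} with $\alpha\equiv0$ if $m\ge2$, and part (a) if $m=1$. Then $W_u\in\Gamma_{n-1}$ and $\sigma_n(W_u)>0$, so $W_u>0$. The body with support function $u$ has $\sigma_m(\kappa)=\sigma_m(W_u^{-1})=\psi$.
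\end{proof}

\section{Counterexamples}

Write $t=x_{n+1}$. If $u=u(t)$, then $W_u$ has the eigenvalues
\[
r=u-tu'\quad(n-1\text{ times}),\qquad s=r+(1-t^2)u''\quad(\text{once}).
\]
They satisfy
\begin{equation}\label{ode}
(1-t^2)r'=t(r-s),
\end{equation}
and for $s\neq0$, with the convention $\binom{n-1}{-1}=0$,
\begin{equation}\label{sig}
\frac{\sigma_j}{s}=\tbinom{n-1}{j-1}r^{j-1}+\tbinom{n-1}j\frac{r^j}s .
\end{equation}

\subsection{Non-existence}

\begin{proof}[Proof of Theorem \ref{sharp}(i) and (ii)]
For $0<t\le1$ let
\[
r_*=2-t,\qquad s_*=\frac{1+2t-2t^2}t,\qquad W_*=\operatorname{diag}(s_*,r_*,\dots,r_*)>0 .
\]
This pair satisfies \eqref{ode}. It corresponds to $u_*=2-t+t\log t$, an infinite tube asymptotic to a cylinder. By \eqref{sig}, each $\sigma_j(W_*)/s_*$ extends smoothly to $[0,1]$, and the extension is positive for $1\le j\le n$.

For the first example take $\alpha=-G(W_*(|t|))$. For the second take $\alpha=0$, let $\alpha_\ell=\eta$ for $\ell\ne m$, and put
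\[
\alpha_m=\frac{\sigma_k-\eta\sum_{\ell\in J\setminus\{m\}}\sigma_\ell}{\sigma_m}\big(W_*(|t|)\big),
\]
which is positive for small $\eta>0$. In both cases the coefficients are smooth functions of $|t|$, hence Lipschitz, and $G(x,W_*)+\alpha=0$ for $t>0$.

Suppose that $u$ is a normalized admissible solution of \eqref{eqv}. By Lemma \ref{refl}, $v=0$ and $u=u(t)$. Let $\varphi=r-r_*$. Subtracting the two equations and using ellipticity, we get
\[
s-s_*=-\mu(t)\varphi\quad\text{on }(0,1),\qquad\text{with }\mu>0 .
\]
Then \eqref{ode} gives $(1-t^2)\varphi'=t(1+\mu)\varphi$, and so
\[
\big((1-t^2)\varphi^2\big)'=2t\mu\varphi^2\ge0 .
\]
The nonnegative function $(1-t^2)\varphi^2$ is thus nondecreasing, and it tends to $0$ as $t\to1$. Hence $\varphi\equiv0$ and $s=s_*$. But $s_*\to\infty$ as $t\to0$, contradicting $u\in C^2$. This proves (i).

In (ii), equation \eqref{eqv} is the equation with constant coefficients and vector $v-b$. Lemma \ref{refl}, applied to all reflections, gives $v-b=0$.
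\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Let $D=\operatorname{diag}(1+\epsilon^2,1+\epsilon^2,\epsilon^2,\dots,\epsilon^2)$, and let $h=\langle Dx,x\rangle^{1/2}$ be the support function of the corresponding ellipsoid. On $\Sn$ we have $\epsilon\le h\le(1+\epsilon^2)^{1/2}$, and $W_h$ is the restriction to $x^\perp$ of the form
\[
h^{-1}D-h^{-3}\,Dx\otimes Dx .
\]
On a unit vector in $(\mathbb R^2\times\{0\})\cap x^\perp$ this form is at least $1$. On unit vectors in $(\{0\}\times\mathbb R^{n-1})\cap x^\perp$, a space of dimension at least $n-2$, it is at most $\epsilon$.

Put $\tilde u=\delta(1+h/\epsilon)$ and $\tilde W=W_{\tilde u}$. At every point, the eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $\tilde W$ satisfy
\[
\lambda_1\ge\delta/\epsilon,\qquad\lambda_3\le2\delta,\qquad\lambda_n\ge\delta .
\]
Since $k\ge3$, this gives
\[
q(\tilde W)\le\tbinom nk\lambda_k\le2\tbinom nk\delta,\qquad\sigma(\tilde W)\ge\delta^{k-1}/\epsilon .
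\]
Choosing first $\delta$ and then $\epsilon$ small, we obtain $q(\tilde W)<q(I)$ and $F_0(\tilde W)<F_0(I)$ on $\Sn$.

Let $\alpha_\ell=\eta>0$ for $1\le\ell\le k-2$. For $b\in\mathbb R^{n+1}$, put
\[
\alpha_0=\frac{q(I)-q(\tilde W)+\langle b,x\rangle+\eta\sum_{\ell=1}^{k-2}\big(F_\ell(\tilde W)-F_\ell(I)\big)}{F_0(I)-F_0(\tilde W)},\qquad\alpha=-G(x,I).
\]
These functions are smooth, and $\alpha_0>0$ when $\eta$ and $|b|$ are small. By construction, $(u,v)=(1,0)$ and $(u,v)=(\tilde u,b)$ both solve \eqref{G}. Taking $b=0$ proves the first assertion, and taking $b\ne0$ proves the second.
\end{proof}

\subsection{The degenerate case}

\begin{proof}[Proof of Theorem \ref{deg}]
We use thin ellipsoids, with a scaling similar to that of the examples in \cite{Wa,DPZ}. For $0<\epsilon<1$ let $u=M\epsilon\sqrt{t^2+\epsilon^2}$. Then
\[
r=M\epsilon^2\big(1+t^2/\epsilon^2\big)^{-1/2},\qquad z:=\frac rs=\frac{t^2+\epsilon^2}{1+\epsilon^2}\in(0,1].
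\]
Because $\ell\ge1$, formula \eqref{sig} gives $\sigma_k/\sigma_\ell=r^{k-\ell}\Psi(z)$, where $\Psi$ is a fixed smooth positive function on $[0,1]$. With $b=(k-\ell)/p>1$, the equation therefore holds for
\[
g=(M\epsilon^2)^b\big(1+t^2/\epsilon^2\big)^{-b/2}\,\Psi(z)^{1/p}.
\]
We have $\|g\|_{C^2}\le CM^b\epsilon^{2b-2}$. Take $M=\epsilon^{2/b-2}$. Then $\|g\|_{C^2}\le C$, while $s(0)\ge M\to\infty$ as $\epsilon\to0$.
\end{proof}

\section{Further remarks}

The proof of Theorem \ref{main} applies without change to Lipschitz coefficients that are $(\epsilon_0,K)$-split for some $K$. So small jumps in the gradients of the coefficients are harmless, while Theorem \ref{sharp}(i) shows that large ones are not.

Condition \eqref{hyp} was used only to prove \eqref{dom}. Without it, the existence statement still holds for $C^{1,1}$ coefficients. Indeed, \eqref{boch} at a maximum point of $H$ then gives $H\le CV$, which replaces both \eqref{Lp} and the iteration. We do not know whether $C^1$ coefficients suffice when $k-2\notin J$ and $\alpha\not\equiv0$. This case lies outside the scope of \cite[Theorem 1.1]{GZ}.

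We have not decided whether $(u,v)$ is unique when $k=2$, and we give no explicit test for $v=0$ in the absence of symmetry. The questions in \cite{GZ} on a constant rank theorem and on the Dirichlet problem are not treated here.

\begin{thebibliography}{99}
\small
\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS Colloq. Publ. 43, 1995.
\bibitem{CJZ} R. Chen, H. Jian and X. Zhou, \emph{An integral approach to prescribing scalar curvature equations}, preprint, 2024.
\bibitem{CZZ} R. Chen, X. Zhou and R. Zhu, \emph{Interior $C^{2,\alpha}$ regularity for the quadratic Hessian equation}, arXiv:2608.29484.
\bibitem{CH} X.X. Chen and W. He, \emph{The complex Monge--Amp\`ere equation on compact K\"ahler manifolds}, Math. Ann. 354 (2012), 1583--1600.
\bibitem{DPZ} S. Dinew, S. Pli\'s and X. Zhang, \emph{Regularity of degenerate Hessian equations}, arXiv:1805.05761.
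\bibitem{GG} B. Guan and P. Guan, \emph{Convex hypersurfaces of prescribed curvatures}, Ann. of Math. 156 (2002), 655--673.
\bibitem{GMZ} P. Guan, X.-N. Ma and F. Zhou, \emph{The Christoffel--Minkowski problem III: existence and convexity of admissible solutions}, Comm. Pure Appl. Math. 59 (2006), 1352--1376.
\bibitem{GZ} P. Guan and X. Zhang, \emph{A class of curvature type equations}, arXiv:1909.03645.
\bibitem{HV} J.W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007), 654--674.
\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. 183 (1999), 45--70.
\bibitem{JL} K. Ji and L. Liang, \emph{Interior Hessian estimates for semi-convex solutions of the $\sigma_2/\sigma_1$ equation with Lipschitz right-hand sides}, arXiv:2608.24530.
\bibitem{Kr} N.V. Krylov, \emph{On the general notion of fully nonlinear second-order elliptic equations}, Trans. Amer. Math. Soc. 347 (1995), 857--895.
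\bibitem{LPR} A.S. Lewis, P.A. Parrilo and M.V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005), 2495--2499.
\bibitem{Ly} Y. Lyu, \emph{Second-order estimates for degenerate complex $k$-Hessian and Christoffel--Minkowski equations}, arXiv:2603.00561.
\bibitem{QY} G. Qiu and J. Yan, \emph{Interior estimates for Hessian quotient equations}, arXiv:2609.24549.
\bibitem{STW} W. Sheng, N. Trudinger and X.-J. Wang, \emph{Convex hypersurfaces of prescribed Weingarten curvatures}, Comm. Anal. Geom. 12 (2004), 213--232.
\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. 87 (1965), 861--866.
\bibitem{Ur} J. Urbas, \emph{Some interior regularity results for solutions of Hessian equations}, Calc. Var. Partial Differential Equations 11 (2000), 1--31.
\bibitem{Wa} X.-J. Wang, \emph{Some counterexamples to the regularity of Monge--Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995), 841--845.
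\end{thebibliography}

\end{document}
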